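\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}

\title[Embeddings and polynomial identities]{Embeddings of simple $G$-graded algebras and inclusions of their polynomial identities}
\author{Claude}
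\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a group and $F$ an algebraically closed field, both arbitrary. We show that a finite dimensional associative $G$-simple algebra $A$ embeds in another one $B$ if and only if $A$ satisfies the graded identities of $B$. David proved this for $G$ abelian in characteristic zero. The result extends to unital $G$-simple algebras in which only the identity component is finite dimensional, provided scalars may be extended, and such algebras are determined over $F$ by their graded identities. We also describe the finite dimensional prime algebras which satisfy the identities of a given finite dimensional nonassociative algebra. The embedding theorem follows for simple Lie algebras in characteristic zero and simple Jordan algebras in characteristic not two. It is false for simple algebras in general.
\end{abstract}

\maketitle

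\section*{Introduction}

Our aim in this article is to show that, for simple $G$-graded algebras over an algebraically closed field $F$, every inclusion between ideals of graded identities comes from a graded embedding. Neither the group $G$ nor the characteristic of $F$ is restricted.

The case of \emph{equal} ideals is well understood in finite dimension. Koshlukov and Zaicev \cite{KZ}, for $G$ abelian, and Aljadeff and Haile \cite{AH}, for any $G$ in characteristic zero, proved that finite dimensional associative $G$-simple algebras with the same graded identities are isomorphic. Nonassociative versions are due to Razmyslov \cite{R}, Shestakov and Zaicev \cite{SZ}, and Bianchi and Diniz \cite{BD}. Bahturin and Yasumura \cite{BY} used Razmyslov's theorem to treat finite dimensional graded algebras with arbitrary operations in any characteristic.

Less is known about \emph{inclusions}. David \cite{D} proved the embedding theorem for finite dimensional algebras in characteristic zero when $G$ is abelian, and also when the larger algebra has an elementary grading. The preprint \cite{dF} addresses groups all of whose subgroups are normal, and \cite{GP} studies the same ``embedding problem'' for algebras with involution. One reason for interest in the problem, pointed out in \cite{D}, is that it asks for the $G$-simple specializations of the algebra of generic elements of a given algebra.

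We fix some terminology. Until Section 3 all algebras are associative. A graded algebra $A=\bigoplus_{g\in G}A_g$ is $G$-simple if $A^2\neq0$ and its only graded ideals are $0$ and $A$. We write $\Id_G(A)$ for the ideal of graded polynomials, without constant term, which vanish under all graded evaluations in $A$. An embedding is an injective graded homomorphism. It need not preserve the unit, as the inclusion $M_1(F)\subset M_2(F)$ already requires. Finite dimensional $G$-simple algebras are unital, so they are covered by our main result.

\medskip

\noindent THEOREM A: Let $F$ be an algebraically closed field and $G$ a group. Let $A$ and $B$ be unital $G$-simple $F$-algebras such that $A_e$ and $B_e$ are finite dimensional.
\begin{enumerate}
\item If $A$ is finite dimensional, or merely finitely generated, then $\Id_G(B)\subseteq \Id_G(A)$ if and only if $A$ embeds in $B$.
\item In general, $\Id_G(B)\subseteq \Id_G(A)$ if and only if the $K$-algebra $K\otimes A$ embeds in $K\otimes B$ for some field $K\supseteq F$.
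\item $\Id_G(A)=\Id_G(B)$ if and only if $A$ and $B$ are graded isomorphic over $F$.
\end{enumerate}

\medskip

The extension of scalars in (2) cannot be avoided (Example \ref{ex:field}). Part (3) contains the theorem of \cite{AH}, and applies also to matrix algebras over twisted group algebras of infinite groups. In Section 1 we give a sharper form of the theorem, which decides the inclusion in terms of the presentations of \cite{AH}.

The proof, in Section 2, does not construct separating polynomials. Its key ingredient is Chevalley's argument for the extension of places, which we apply to the map from the generic algebra of $B$ onto $A$. Valuations were used to study specializations of PI rings by Bergman and Small \cite{BS}.

It is natural to ask whether the embedding theorem holds for all finite dimensional simple algebras, as the isomorphism theorem does. It does not (Example \ref{ex:anti}). In Section 3 we prove the statement which replaces it.

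\medskip

\noindent THEOREM B: Let $A$ and $B$ be finite dimensional algebras, not necessarily associative, over an algebraically closed field, with $A$ prime. Then $A$ satisfies the identities of $B$ if and only if $A$ lies in the smallest class which contains $B$ and is closed under subalgebras, quotients and Zariski closure of structure constants.

\medskip

This is an analogue of J\'onsson's lemma \cite{Jo}, with Zariski closure in place of ultraproducts. It yields the embedding theorem wherever a Levi decomposition is available. For instance, in characteristic zero a finite dimensional simple Lie algebra satisfies the identities of a finite dimensional Lie algebra $B$ if and only if it is isomorphic to a subalgebra of $B$ (Corollary \ref{cor:Lie}).

\section{Preliminaries}

Throughout, $F$ is algebraically closed, and unadorned tensor products are over $F$ unless we say otherwise. We call a $G$-simple algebra \emph{$e$-finite} if it is unital and its $e$-component is finite dimensional.

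Let $H$ be a subgroup of $G$, possibly infinite, and $\alpha\in Z^2(H,F^*)$ a normalized cocycle. The twisted group algebra $F^\alpha H$ has basis $u_h$, $h\in H$, with $u_hu_{h'}=\alpha(h,h')u_{hh'}$. Given $(p_1,\dots,p_r)\in G^r$, we grade $F^\alpha H\otimes M_r(F)$ by
$$\deg(u_h\otimes e_{ij})=p_i^{-1}hp_j .$$
This algebra is $G$-simple and $e$-finite, and it remains $G$-simple after any extension of scalars. We abbreviate $1\otimes e_{ij}$ to $e_{ij}$. The following is a form of the graded Wedderburn theorem; for finite dimensional algebras see Bahturin, Sehgal and Zaicev \cite{BSZ}.

\begin{proposition}
Every $e$-finite $G$-simple algebra $A$ is graded isomorphic to an algebra $F^\alpha H\otimes M_r(F)$ as above, with $p_1=e$.
\end{proposition}

\begin{proof}
By \cite[Theorem 2.6]{EK}, a $G$-simple algebra with the descending chain condition on graded left ideals is the endomorphism algebra of a graded module of finite rank over a graded division algebra. To verify the chain condition, take a graded simple left $A$-module $V$. It is faithful and $A_e$ is finite dimensional, so there are finitely many homogeneous elements of $V$ whose common annihilator $I$ has $I_e=0$. If $0\ne a\in I_g$, then $aw\neq0$ for some homogeneous $w\in V$. Hence $w=baw$ for some $b\in A_{g^{-1}}$, although $ba\in I_e=0$. Thus $I=0$, and $A$ has finite length as a graded module.

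The $e$-component of the graded division algebra is a finite dimensional division algebra, hence is $F$. So the graded division algebra is a twisted group algebra. Finally, conjugating $H$ and $\alpha$ by $p_1^{-1}$ and replacing $p_i$ by $p_1^{-1}p_i$ gives $p_1=e$.
\end{proof}

Following \cite{AH}, we call $(H,\alpha,(p_1,\dots,p_r))$ a \emph{presentation} of $A$. Note that if $A$ is finitely generated, then so is $H$. We fix $e$-finite $G$-simple algebras $A$ and $B$ with presentations
$$P_A=(H,\alpha,(p_1,\dots,p_r)),\quad p_1=e,\qquad P_B=(N,\beta,(q_1,\dots,q_s)).$$

Put $D=F^\beta N$, with basis $v_k$, $k\in N$. Then $B=\End_D(W)$, where $W$ is the graded right $D$-module with a basis of degrees $q_1^{-1},\dots,q_s^{-1}$. We have
$$\dim W_g=\#\{i: q_ig\in N\}.$$

\begin{remark}\label{rem:summand}
A graded right $D$-module $Y$ has a homogeneous basis. The number of basis elements with degree in $gN$ is $\dim Y_g$, and any $F$-basis of $Y_g$ may be taken as this part of the basis. Hence, if $\dim Y_g\le\dim W_g$ for all $g$, then $Y$ is isomorphic to a graded direct summand of $W$, and $\End_D(Y)$ embeds in $B$.
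\end{remark}

\begin{definition}
For $x\in G$ let $H_x=H\cap xNx^{-1}$. Let $C_x$ be the twisted group algebra of $H_x$, with basis $c_h$, for the cocycle
$$\gamma_x(h,h')=\alpha(h,h')\,\beta(x^{-1}hx,x^{-1}h'x)^{-1}.$$
\end{definition}

Here is the precise form of parts (1) and (2) of Theorem A.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Id_G(B)\subseteq\Id_G(A)$.
\item[(ii)] For some field $K\supseteq F$, the $K$-algebra $K\otimes A$ embeds in $K\otimes B$.
\item[(iii)] For some field $K\supseteq F$ and some $x\in G$, there is a nonzero left $K\otimes C_x$-module $U$ such that
\begin{equation}\label{eq:crit}
\dim_KU\cdot\#\{j: p_jg\in HxN\}\ \le\ \#\{i: q_ig\in N\}\qquad\text{for all }g\in G.
\end{equation}
\end{enumerate}
If $H$ is finitely generated, one may take $K=F$ in {\rm(ii)} and {\rm(iii)}.
\end{theorem}

When $H$ and $N$ are finite, (iii) is a finite test: only elements $x\in\bigcup_iq_i^{-1}N$ can occur, and one takes for $U$ a smallest representation of $C_x$. The role of this smallest representation was observed by David \cite{D}.

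\section{Proofs}

The main implication in Theorem \ref{thm:main} is (i)$\Rightarrow$(iii). We proceed in the following steps.
\begin{enumerate}
\item We realize a scalar extension of $A$ as a quotient of an algebra $\Lambda\subseteq K\otimes B$ defined over a valuation ring of $K$.
\item We lift the matrix units of $A$ to $\Lambda$.
\item The elements $u_h$ lift only with an error in their multiplication. We prove a result on group representations which removes such an error without increasing the dimension.
\item We deduce (iii).
\item We construct the embedding from (iii), and descend to $F$.
\end{enumerate}

All valuation rings contain $F$. The maximal ideal of a valuation ring $\OO$ is denoted by $\mm$, its residue field by $L$, and reduction by a bar. If the field of fractions is algebraically closed, so is $L$. Recall that the radical of a proper ideal of $\OO$ is prime. Recall also that for a prime $\pp$ the maximal ideal of $\OO_\pp$ is $\pp$ itself, and $\OO/\pp$ is a valuation ring of the field $\OO_\pp/\pp$.

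Step (1) rests on the following version of Chevalley's extension theorem.

\begin{lemma}\label{lem:place}
Let $K\supseteq F$ be a field and $R$ an $F$-subalgebra of a $K$-algebra. Let $M$ be an ideal of $R$ such that $R/M$ is nonzero and unital. Then there is a valuation ring $\OO$ of $K$ such that $\OO R\neq\OO M+\mm R$.
\end{lemma}

\begin{proof}
Let $u\in R$ represent the unit of $R/M$. Consider the pairs $(\OO,\mathfrak a)$, where $F\subseteq\OO\subseteq K$ is a ring and $\mathfrak a$ is an ideal of $\OO$ with $u\notin\OO M+\mathfrak aR$. The pair $(F,0)$ is one of them. By Zorn's lemma there is a pair $(\OO,\mathfrak a)$ which is maximal under inclusion in both entries. Put $I=\OO M+\mathfrak aR$. This is an ideal of $\OO R$, and $u$ is a unit element modulo $I$.

Choose a maximal ideal $I'\supseteq I$ of $\OO R$. The map $c\mapsto cu$ is a homomorphism from $\OO$ to the center of $\OO R/I'$, which is a field. Its kernel $\pp$ is therefore a prime containing $\mathfrak a$. If $u\in\OO_\pp M+\pp\OO_\pp R$, then $cu\in I'$ for some $c\in\OO\setminus\pp$, which is absurd. By maximality, $\OO$ is local with maximal ideal $\mathfrak a$.

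Suppose that $t\in K^*$ and that neither $t$ nor $t^{-1}$ lies in $\OO$. By maximality $u\in\sum_{i\ge0}t^iI$ and $u\in\sum_{j\geq0}t^{-j}I$. So the set $u+I$, which is closed under multiplication and does not contain $0$, contains elements
$$y=\sum_{i=1}^nt^ia_i,\qquad z=\sum_{j=1}^mt^{-j}b_j\qquad(a_i,b_j\in I).$$
Take $n$ and $m$ minimal. Both are positive, and by symmetry we may assume $n\ge m$. Then
$$yz=\sum_{i=1}^{n-1}t^ia_iz+\sum_{j=1}^mt^{n-j}a_nb_j .$$
Subtracting the term of degree zero in $t$, if there is one, we obtain an element of $u+I$ in $\sum_{i=1}^{n-1}t^iI$. This contradiction shows that $\OO$ is a valuation ring.
\end{proof}

\begin{remark}\label{rem:place}
The algebra $\OO R/(\OO M+\mm R)$ is a nonzero quotient of $L\otimes(R/M)$. If the latter is simple, it follows that $R\to R/M$ extends to a surjection of $\OO$-algebras $\OO R\to L\otimes(R/M)$. The same holds if all the algebras and $M$ are graded and $L\otimes(R/M)$ is $G$-simple.
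\end{remark}

We turn to step (2). The algebra $\Lambda$ below is not assumed to be integral over $\OO$.

\begin{lemma}\label{lem:lift}
Let $\OO$ be a valuation ring of an algebraically closed field $K$. Let $S$ be a $G$-graded $K$-algebra with $\dim_KS_e<\infty$, let $\Lambda$ be a graded $\OO$-subalgebra, and let $\phi:\Lambda\to L\otimes A$ be a graded surjection of $\OO$-algebras. Then there are matrix units $\epsilon_{ij}\in\Lambda$ of degree $p_i^{-1}p_j$ with $\phi(\epsilon_{ij})=e_{ij}$, such that $\epsilon=\epsilon_{11}$ has the following property. Every $y\in\epsilon\Lambda_e\epsilon$ with $\phi(y)=e_{11}$ satisfies, in the unital algebra $\epsilon\Lambda_e\epsilon$, a monic polynomial whose roots lie in $1+\mm$. In particular $y$ is invertible in that algebra.
\end{lemma}

\begin{proof}
Let $y\in\Lambda_e$ with $\phi(y)=e_{11}$. Since $y$ is algebraic over $K$, it satisfies a polynomial $Q_1Q_2\in\OO[X]$ of the following form. The factors of $Q_1$ are $X-\lambda$ with $\lambda\in1+\mm$. The factors of $Q_2$ are $X-\lambda$ with $\lambda\in\OO\setminus(1+\mm)$ and $1-\lambda^{-1}X$ with $\lambda\notin\OO$, and $X$ is one of them. Then $\bar Q_2(1)\ne0$. Applying $\phi$ gives $\bar Q_1(1)\bar Q_2(1)=0$, so $Q_1\neq1$. The ring $\OO[X]/(Q_1)$ is local and $Q_2$ is a unit in it; choose $T\in\OO[X]$ with $TQ_2\equiv1\pmod{Q_1}$. Then $f=(TQ_2)(y)$ is an idempotent in $y\OO[y]$, with $\phi(f)=e_{11}$ and $Q_1(y)f=0$.

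Thus $e_{11}$ lifts to an idempotent $\epsilon\in\Lambda_e$. Choose one with $\dim_K\epsilon S_e\epsilon$ minimal. If $y\in\epsilon\Lambda_e\epsilon$ in the construction above, then $f\in\epsilon\Lambda_e\epsilon$, so $f=\epsilon$. This is the required property of $\epsilon$.

We construct $\epsilon_{1j}$ and $\epsilon_{j1}$ by induction on $j\geq2$. Put $\eta=\sum_{i<j}\epsilon_{i1}\epsilon_{1i}$. Choose homogeneous lifts $y\in\epsilon\Lambda(1-\eta)$ of $e_{1j}$ and $z\in(1-\eta)\Lambda\epsilon$ of $e_{j1}$. Then $yz$ is invertible in $\epsilon\Lambda_e\epsilon$, and we set $\epsilon_{1j}=y$ and $\epsilon_{j1}=z(yz)^{-1}$. These elements satisfy $\epsilon_{1i}\epsilon_{j1}=\delta_{ij}\epsilon$, so the $\epsilon_{ij}=\epsilon_{i1}\epsilon_{1j}$ are matrix units.
\end{proof}

Step (3) is the next proposition. The representation in it need not preserve an $\OO$-lattice, so one cannot simply reduce modulo $\mm$.

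\begin{proposition}\label{prop:rep}
Let $\OO$ be a valuation ring of an algebraically closed field $K$. Let $\Gamma$ be a group, $P$ a normal subgroup, and $\rho:\Gamma\to\GL_d(K)$, $d\ge1$, a representation such that all eigenvalues of the elements of $\rho(P)$ lie in $1+\mm$. Then there are a field $K'\supseteq F$ and a representation $\rho':\Gamma\to\GL_{d'}(K')$, $1\le d'\le d$, such that
\begin{enumerate}
\item[(a)] $\rho'$ is trivial on $P$;
\item[(b)] if $\rho(g)$ is a scalar $\lambda\in F^*$, then $\rho'(g)$ is the same scalar.
\end{enumerate}
\end{proposition}

\begin{proof}
We call such a $\rho'$ a \emph{solution} for $\rho$, and we begin with a normalization. Since $F^*$ is divisible and meets $1+\mm$ trivially, there is a retraction $\pi:K^*\to F^*$ whose kernel $Q$ contains $1+\mm$. The group $Q\cong K^*/F^*$ is uniquely divisible. Its subgroup $1+\mm$ is divisible: if $\lambda^n\in1+\mm$, then $\zeta=\bar\lambda$ is an $n$-th root of unity, so $\zeta\in F$ and $\lambda\zeta^{-1}\in1+\mm$.

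For any representation $\sigma$ of dimension $n$ over $K$, let $\nu(g)$ be the unique element of $Q$ with $\det\sigma(g)\in F^*\nu(g)^n$, and put $\sigma^\flat(g)=\nu(g)^{-1}\sigma(g)$. Then $\sigma^\flat$ is a representation with determinant in $F^*$. If the eigenvalues of $\sigma(g)$ lie in $1+\mm$, so do those of $\sigma^\flat(g)$. If $\sigma(g)$ is a scalar $\lambda\in K^*$, then $\sigma^\flat(g)=\pi(\lambda)$.

We use induction on $d$, for all groups and valued fields at once. If $d=1$, then $\rho^\flat$ is a solution. Let $d\geq2$.

\smallskip
\emph{Case 1: the restriction of $\rho$ to $P$ is reducible.} If $\rho$ is reducible, we apply induction to a subrepresentation. Otherwise, by Clifford's theorem, $K^d$ is a direct sum of isotypic $P$-modules, which $\Gamma$ permutes transitively. Write one of them as $X\otimes_KY$, where $P$ acts irreducibly on $X$ and trivially on $Y$. Its stabilizer $\Gamma_1$ satisfies $d=[\Gamma:\Gamma_1]\dim X\dim Y$, and $\dim X<d$. Put
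$$\hat\Gamma=\{(g,a,b)\in\Gamma_1\times\GL(X)\times\GL(Y):\ \rho(g)|_{X\otimes Y}=a\otimes b\}.$$
By the theorems of Burnside and Skolem--Noether, $\hat\Gamma$ maps onto $\Gamma_1$. The kernel consists of the triples $(1,\lambda,\lambda^{-1})$, $\lambda\in K^*$. The triples $(y,y|_X,1)$, $y\in P$, form a normal subgroup $\hat P$.

Let $\sigma$ and $\tau$ be the representations of $\hat\Gamma$ on $X$ and $Y$. By induction $\sigma^\flat$ has a solution $\sigma'$ with respect to $\hat P$. Form $\sigma'\otimes\tau^\flat$ over a field containing both fields of definition as extensions of $F$. It is trivial on $\hat P$, and it sends $(1,\lambda,\lambda^{-1})$ to $\pi(\lambda)\pi(\lambda)^{-1}=1$. So it is a representation of $\Gamma_1/P$. If $\rho(g)=\lambda\in F^*$, then $g$ lifts to $(g,\lambda,1)$ and acts in this representation as $\lambda$, and the same is true of every conjugate of $g$ in $\Gamma$. Inducing from $\Gamma_1$ to $\Gamma$ therefore gives a solution for $\rho$.

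\smallskip
\emph{Case 2: the restriction of $\rho$ to $P$ is irreducible.} We may replace $\rho$ by $\rho^\flat$. Let $\dd$ be the ideal of $\OO$ generated by the elements
$$\delta=\det\big(\tr\rho(y_iy_j)\big)_{1\le i,j\le d^2},\qquad y_1,\dots,y_{d^2}\in P.$$
Since $\rho(P)$ spans $M_d(K)$, we have $\dd\ne0$. All the traces are congruent to $d$ modulo $\mm$, so $\dd\subseteq\mm$. Let $\pp$ be the radical of $\dd$. For $\mu\in K$ we have
\begin{equation}\label{eq:bounded}
\mu^n\dd\subseteq\OO_\pp\ \text{ for all }n\geq1\quad\Longrightarrow\quad\mu\in\OO_\pp .
\end{equation}
Indeed, if $\mu\notin\OO_\pp$, then $\mu^{-1}\in\pp$. So $\mu^{-n}\in\dd$ for some $n$, and $\mu\in\mu^{n+1}\dd$.

We claim that the eigenvalues of every $\rho(g)$ lie in $\OO_\pp$. Take $y_1,\dots,y_{d^2}$ with $\delta\neq0$. The $\rho(y_i)$ form a basis of $M_d(K)$, and by Cramer's rule the coordinates of every element of $\rho(P)$ lie in $\delta^{-1}\OO$. As $P$ is normal, conjugation by $\rho(g^n)$ has a matrix with entries in $\delta^{-1}\OO$, and so has its eigenvalues in $\delta^{-1}\OO$. Thus $\mu^n\delta\in\OO$ whenever $\mu$ is a ratio of two eigenvalues of $\rho(g)$. By \eqref{eq:bounded} all these ratios lie in $\OO_\pp$. Since $\det\rho(g)\in F^*$, the claim follows.

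Let $E$ be the $\OO_\pp$-span of $\rho(\Gamma)$. It is a unital algebra whose elements have their traces in $\OO_\pp$. We have $E\ne\pp E$. For otherwise $E$ contains the scalar $t^{-1}$ for some nonzero $t\in\pp$. Then $t^{-n}\tr\rho(y)\in\OO_\pp$ for all $y\in P$, hence $t^{-nd^2}\dd\subseteq\OO_\pp$ for all $n$, contrary to \eqref{eq:bounded}.

Put $k=\OO_\pp/\pp$. A nontrivial linear relation over $K$ can be scaled so that its coefficients lie in $\OO_\pp$ and one of them is $1$. Hence $\dim_kE/\pp E\le d^2$. A simple module of $E/\pp E$ therefore gives a surjection $\psi:E\to M_{d_1}(k)$ with $1\le d_1\le d$. By the Cayley--Hamilton theorem, $\psi\rho$ satisfies the hypothesis of the proposition for the valuation ring $\OO/\pp$ of $k$. Since $\psi$ preserves scalars from $F$, a solution for $\psi\rho$ is a solution for $\rho$. If $d_1<d$ we are done by induction.

Suppose $d_1=d$. By Lemma \ref{lem:lift}, for the trivial grading, the matrix units of $M_d(k)$ lift to matrix units $\epsilon_{ij}\in E$. They form a basis of $M_d(K)$, and the coordinates of $z\in E$ are the elements $\tr(\epsilon_{ji}z)\in\OO_\pp$. So $\psi$ is reduction of coordinates modulo $\pp$, and it commutes with traces. As $\dd\subseteq\pp$, the set $\psi\rho(P)$ does not span $M_d(k)$. Hence Case 1 applies to $\psi\rho$.
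\end{proof}

We can now carry out steps (4) and (5).

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(iii). Fix a homogeneous basis of $A$. To a basis element $a$ of degree $g$ attach a generic element $\xi_a=\sum_it_{a,i}\otimes b_{g,i}$, where the $b_{g,i}$ form a basis of the finite dimensional space $B_g$ and the $t_{a,i}$ are independent indeterminates. Let $K$ be an algebraic closure of the field which they generate over $F$, and let $R\subseteq K\otimes B$ be the $F$-algebra generated by the $\xi_a$. A relation among the $\xi_a$ is a graded identity of $B$. So by (i), $\xi_a\mapsto a$ defines a graded surjection $R\to A$. By Lemma \ref{lem:place} and Remark \ref{rem:place} it extends to a graded surjection
$$\phi:\Lambda=\OO R\longrightarrow L\otimes A$$
for some valuation ring $\OO$ of $K$. Take $\epsilon_{ij}$ and $\epsilon$ from Lemma \ref{lem:lift}, and identify $e_{11}Ae_{11}$ with $F^\alpha H$.

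Every lift $a\in\epsilon\Lambda_h\epsilon$ of $u_h$ is invertible in $\epsilon\Lambda\epsilon$. Indeed, if $a'\in\epsilon\Lambda_{h^{-1}}\epsilon$ lifts $u_h^{-1}$, then $aa'$ and $a'a$ are invertible by Lemma \ref{lem:lift}. Put $Z=\epsilon(K\otimes W)$. Multiplying on the left by these lifts and on the right by the $v_k$, we see that $\dim_KZ_g$ depends only on the double coset $HgN$. Choose $x$ with $d=\dim_KZ_x>0$. The idempotents $\epsilon_{jj}$ are orthogonal, and $\epsilon_{1j}$ maps $\epsilon_{jj}(K\otimes W_g)$ isomorphically onto $Z_{p_jg}$. Hence
\begin{equation}\label{eq:dim}
\dim W_g\ \ge\ \sum_j\dim_KZ_{p_jg}\ \ge\ d\cdot\#\{j:p_jg\in HxN\}.
\end{equation}

It remains to find a nonzero representation of $C_x$, over some extension of $F$, of dimension at most $d$. Let $\Gamma$ be the group of all pairs $(a,v)$ such that, for some $h\in H_x$ and $\lambda,\mu\in F^*$,
$$a\in\epsilon\Lambda_h\epsilon,\qquad\phi(a)=\lambda u_h,\qquad v=\mu v_{x^{-1}hx}.$$
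It acts on $Z_x$ by $\rho(a,v)z=azv^{-1}$. The map $(a,v)\mapsto\lambda\mu^{-1}c_h$ is a homomorphism from $\Gamma$ onto the group of nonzero homogeneous elements of $C_x$. Its kernel $P$ consists of the pairs $(\lambda y,\lambda)$ with $\lambda\in F^*$, $y\in\epsilon\Lambda_e\epsilon$ and $\phi(y)=e_{11}$. Such a pair acts as $y$ does, so its eigenvalues lie in $1+\mm$. Moreover $(\lambda\epsilon,1)$ acts as the scalar $\lambda$. Proposition \ref{prop:rep} now gives a representation of $\Gamma/P$, of dimension between $1$ and $d$, in which each $\lambda c_e$ acts as $\lambda$. This is a representation of $C_x$, and \eqref{eq:crit} follows from \eqref{eq:dim}.

\smallskip
(iii)$\Rightarrow$(ii), with the same field $K$. We extend all scalars to $K$ without changing notation. Write $A=\End_{K^\alpha H}(V)$, where $V$ has a basis $w_1,\dots,w_r$ of degrees $p_1^{-1},\dots,p_r^{-1}$. Give $w\otimes v\in V\otimes_KD$ the degree $\deg(w)\,x\deg(v)$. Then $V\otimes_KD$ is a graded $(A,D)$-bimodule. The formula
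$$(w\otimes v)\,c_h=wu_h\otimes v_{x^{-1}hx}^{-1}v\qquad(h\in H_x)$$
defines a right action of $C_x$ which preserves degrees and commutes with $A$ and $D$.

The component of degree $g$ has a basis consisting of the $w_ju_h\otimes v_k$ with $hxk=p_jg$. For fixed $j$ the solutions $(h,k)$ of this equation, if there are any, form one free orbit of $H_x$. So this component is a free $C_x$-module of rank $\#\{j:p_jg\in HxN\}$. By \eqref{eq:crit}, the nonzero graded bimodule
$$Y=(V\otimes_KD)\otimes_{C_x}U$$
satisfies $\dim Y_g\le\dim W_g$ for all $g$. The map $A\to\End_D(Y)$ is injective because $A$ is $G$-simple, and $\End_D(Y)$ embeds in $B$ by Remark \ref{rem:summand}.

\smallskip
(ii)$\Rightarrow$(i). Since $F$ is infinite, $K\otimes B$ satisfies the graded identities of $B$.

\smallskip
Finally suppose that (iii) holds and $H$ is finitely generated. The term $j=1$ of \eqref{eq:crit} shows that $U$ is finite dimensional and that $HxN\subseteq\bigcup_iq_i^{-1}N$. Thus $H_x$, which is the stabilizer of the coset $xN$, has finite index in $H$ and is finitely generated. The representations of $C_x$ of dimension $\dim_KU$ are then the solutions of a system of polynomial equations over $F$ in finitely many unknowns. There is a solution in $K$, hence one in $F$ by the Nullstellensatz.
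\end{proof}

\begin{proof}[Proof of Theorem A]
Only part (3) remains. Suppose $\Id_G(A)=\Id_G(B)$. Applying Theorem \ref{thm:main} in both directions gives $\dim A_g=\dim B_g$ for all $g$. So the embedding just constructed is onto, and $K\otimes A=\End_{K\otimes D}(Y)$. As $e_{11}A_ee_{11}=F$, the endomorphisms of degree $e$ of the $K\otimes D$-module $e_{11}Y$ are scalars. But $(e_{11}Y)_x\cong U$, so $\dim_KU=1$ by Remark \ref{rem:summand}. This means that $\gamma_x$ is a coboundary with values in $K^*$. Applying a retraction $K^*\to F^*$, we see that it is a coboundary with values in $F^*$. Hence (iii) holds over $F$, and $A$ embeds in $B$. By dimensions the embedding is an isomorphism. The converse is clear.
\end{proof}

In finite dimension the simplicity of $B$ can be dropped.

\begin{corollary}
Let $A$ and $B$ be finite dimensional $G$-graded algebras with $A$ $G$-simple, and let $J$ be the largest nilpotent graded ideal of $B$. Then $\Id_G(B)\subseteq\Id_G(A)$ if and only if $A$ embeds in $B/J$.
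\end{corollary}

\begin{proof}
The condition is clearly sufficient. Suppose the inclusion holds. Then $B$ is not nilpotent, and $B/J$ is a direct sum of $G$-simple algebras $B_1,\dots,B_m$. If $A$ embeds in no $B_i$, then each $B_i$ has an identity with a nonzero homogeneous value in $A$. This value generates $A$ as an ideal, so $B_i$ has an identity $f_i$ which takes the value $1$ in $A$. Write the $f_i$ in disjoint sets of variables. A power of $f_1\cdots f_m$ is then an identity of $B$ which takes the value $1$ in $A$, a contradiction.
\end{proof}

\begin{example}\label{ex:field}
Part (1) of Theorem A fails without finite generation. Let $n\in\{2,3\}$ differ from the characteristic, and let $K\supseteq F$ be an algebraically closed field of cardinality greater than that of $F$. Let $G=\operatorname{PSL}_n(K)$ and choose lifts $\tilde g\in\SL_n(K)$ with $\tilde e=1$. Then $\tilde g\tilde h=\alpha(g,h)\widetilde{gh}$, where the values of $\alpha$ are roots of unity and so lie in $F^*$. Put $A=F^\alpha G$ and $B=FG\otimes M_n(F)$, with tuple $(e,\dots,e)$. The map $u_g\mapsto g\otimes\tilde g$ is an embedding over $K$, so $\Id_G(B)\subseteq\Id_G(A)$.

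An embedding over $F$ would give a finite dimensional representation of the abstract group $\SL_n(K)$ over $F$ which is faithful on the center. Every proper normal subgroup of $\SL_n(K)$ is central, so the representation would be faithful. This is impossible by cardinality.
\end{example}

\section{Nonassociative algebras}

In this last section we prove Theorem B. An algebra now means a vector space with a fixed finite set of multilinear operations of positive arity. As in \cite{BY}, this includes gradings of finite dimensional algebras, since the projections onto the homogeneous components are unary operations. An algebra is \emph{prime} if it is nonzero and, for any nonzero ideals $I$ and $J$, some operation has a nonzero value with one argument in $I$ and another argument in $J$. Simple and $G$-simple algebras are prime.

\begin{definition}
A class $\CC$ of $F$-algebras of bounded dimension is \emph{closed} if it is stable under isomorphisms, subalgebras and quotients, and if for each $n$ the structure constants of its $n$-dimensional members form a Zariski closed set $\CC_n$. The intersection of the closed classes containing a finite dimensional algebra $B$ is denoted by $\langle B\rangle$.
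\end{definition}

For an algebraically closed field $K\supseteq F$, let $\CC(K)$ be the class of $K$-algebras whose structure constants satisfy the equations of the sets $\CC_n$. It is again stable under isomorphisms, subalgebras and quotients, because these are first order statements with parameters in $F$, and $K$ is an elementary extension of $F$. For algebraically closed $K'\supseteq K$ we have $C\in\CC(K)$ if and only if $K'\otimes_KC\in\CC(K')$.

\begin{lemma}\label{lem:reduce}
Let $\CC$ be a closed class and $\OO$ a valuation ring of finite rank of an algebraically closed field $K$. If $\Lambda$ is an $\OO$-subalgebra of $C\in\CC(K)$, then $\Lambda/\mm\Lambda\in\CC(L)$.
\end{lemma}

\begin{proof}
We use induction on the rank, rank zero being trivial. If the rank is at least two, take a prime $\pp$ other than $0$ and $\mm$. Both $\OO_\pp$ and $\OO/\pp$ have smaller rank. By induction $\OO_\pp\Lambda/\pp\Lambda\in\CC(\OO_\pp/\pp)$, and we apply induction again to its $\OO/\pp$-subalgebra $\Lambda/\pp\Lambda$.

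Suppose the rank is one, so that $\OO$ comes from an absolute value. Extend it to an algebraically closed, spherically complete field $K'$ with value group $\mathbb R_{>0}$. The valuation ring $\OO'$ of $K'$ is flat over $\OO$. So $\OO'\otimes_\OO\Lambda$ is a subalgebra of $K'\otimes_KC$, and its reduction is a scalar extension of $\Lambda/\mm\Lambda$. We may therefore assume $K=K'$. We may also assume $C=K\Lambda$. Define
$$\|y\|=\inf\{|c|:c\in K^*,\ y\in c\Lambda\}\qquad(y\in C).$$
This is an ultrametric seminorm, and $\|\omega(y_1,\dots,y_m)\|\le\prod\|y_i\|$ for every operation $\omega$. It is at most $1$ on $\Lambda$, and $\|y\|<1$ if and only if $y\in\mm\Lambda$.

The elements of seminorm zero form an ideal $J$ of $C$, and $C/J\in\CC(K)$. A finite dimensional normed space over a spherically complete field has an orthogonal basis \cite[Chapter 5]{vR}. By our choice of value group, $C/J$ has an orthonormal basis. The structure constants in this basis lie in $\OO$ and satisfy the equations of $\CC$, and hence so do their residues. Thus the algebra $\{\|y\|\le1\}/\{\|y\|<1\}$ lies in $\CC(L)$. It contains $\Lambda/\mm\Lambda$ as a subalgebra.
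\end{proof}

\begin{proof}[Proof of Theorem B]
The algebras of dimension at most $\dim B$ which satisfy the identities of $B$ form a closed class. So every member of $\langle B\rangle$ satisfies these identities.

Conversely, suppose that the prime algebra $A$ satisfies them, and put $\CC=\langle B\rangle$. As before there is a surjection $\phi:R\to A$, where $R\subseteq K\otimes B$ is generated over $F$ by finitely many generic elements and $K$ is algebraically closed of finite transcendence degree over $F$. Let $E\subseteq\End_K(KR)$ be the unital associative $F$-algebra generated by all operators
$$y\longmapsto\omega(r_1,\dots,y,\dots,r_m),\qquad r_i\in R,$$
the unary operations included. It preserves $R$ and $\ker\phi$, so it acts on $A$, and the submodules of $A$ are its ideals. Let $I$ be a minimal ideal. By Burnside's theorem $E$ maps onto $\End_F(I)$. By Lemma \ref{lem:place} and Remark \ref{rem:place}, this map extends to an $\OO$-linear map $\OO E\to L\otimes\End_F(I)$ for some valuation ring $\OO$ of $K$. The rank of $\OO$ is at most the transcendence degree of $K$.

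We claim that $\phi$ extends to an $\OO$-linear map $\OO R\to L\otimes A$. Suppose $\sum c_ir_i=0$ with $c_i\in\OO$ and $r_i\in R$. It suffices to show that $z=\sum\ell(\bar c_i)\phi(r_i)$ is zero for every $F$-linear map $\ell:L\to F$. Take $T\in E$, an operation $\omega$ and two of its argument positions, and fill the other positions with elements of $R$. The operators
$$S_i:y\longmapsto\omega(\dots,Tr_i,\dots,y,\dots)$$
lie in $E$, and $\sum c_iS_i=0$. Hence $\sum\bar c_i\otimes S_i|_I=0$. Applying $\ell$ gives $\omega(\dots,Tz,\dots,I,\dots)=0$ in $A$. So all products of the ideal $Ez$ with $I$ vanish, and $z=0$ because $A$ is prime. This proves the claim.

It follows that $L\otimes A$ is a quotient of $\OO R/\mm R$, which lies in $\CC(L)$ by Lemma \ref{lem:reduce}. Therefore $A\in\CC$.
\end{proof}

\begin{remark}
The algebras of dimension less than $\dim B$, together with those in the closure of the orbit of $B$ under change of basis, form a closed class. So a prime algebra $A$ with $\dim A=\dim B$ satisfies the identities of $B$ if and only if it is a degeneration of $B$. Since distinct orbits have distinct closures, we recover Razmyslov's theorem \cite{R} that finite dimensional prime algebras with the same identities are isomorphic.
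\end{remark}

\begin{theorem}\label{thm:split}
Let $\VV$ be a variety of $F$-algebras and $A\in\VV$ a finite dimensional prime algebra. Suppose that every surjective homomorphism onto $A$ from a finite dimensional member of $\VV$ splits. Then $A$ satisfies the identities of a finite dimensional algebra $B\in\VV$ if and only if $A$ embeds in $B$.
\end{theorem}

\begin{proof}
Let $\CC$ consist of the members of $\VV$ of dimension at most $\dim B$ in which $A$ does not embed. By Theorem B it suffices to show that $\CC$ is closed. It is stable under subalgebras, and by the hypothesis it is stable under quotients.

The set $\CC_n$ is defined by a first order formula, so it is constructible. Over an algebraically closed field $K\supseteq F$ the same formula describes the $K$-algebras in $\VV$ which do not contain $K\otimes A$. Suppose that $C_0$ lies in the closure of $\CC_n$ but not in $\CC_n$. Then $C_0\in\VV$, so $A$ embeds in $C_0$. Choose an irreducible curve through $C_0$ with a dense open subset in $\CC_n$, normalize it, and complete at a point above $C_0$. We obtain an algebra $\Lambda$, free of rank $n$ over $F[[t]]$, with $\Lambda/t\Lambda=C_0$. Its extension $C$ to an algebraic closure $K$ of $F((t))$ lies in $\VV$ and does not contain $K\otimes A$.

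Each $\Lambda/t^m\Lambda$ is a finite dimensional member of $\VV$. An embedding of $A$ in it lifts to $\Lambda/t^{m+1}\Lambda$, by the hypothesis applied to the preimage of $A$. In the limit we obtain a homomorphism $A\to\Lambda$ which is injective modulo $t$. Its extension $K\otimes A\to C$ is then injective, a contradiction.
\end{proof}

\begin{corollary}\label{cor:Lie}
Let $A$ and $B$ be finite dimensional algebras in one of the following categories, and let $A$ be simple in that category, with $A^2\neq0$:
\begin{enumerate}
\item Lie algebras, or Lie algebras graded by an arbitrary group, in characteristic zero;
\item Jordan algebras in characteristic not two;
\item associative algebras with involution in characteristic not two.
\end{enumerate}
Then $A$ satisfies the identities of $B$ if and only if $A$ embeds in $B$.
\end{corollary}

\begin{proof}
In each of these categories a finite dimensional algebra $C$ is the direct sum of its radical and a semisimple subalgebra $S$, both compatible with the grading or involution. This is Levi's theorem and its graded form \cite{G}, the Albert--Penico--Taft theorem \cite[Chapter VII]{Ja}, and Taft's theorem \cite{T}, respectively. A surjection $C\to A$ kills the radical, so it maps $S$ onto $A$. The kernel in $S$ has a complementary ideal, namely its annihilator, and this gives a splitting. Apply Theorem \ref{thm:split}.
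\end{proof}

We close with examples showing that neither Zariski closure nor quotients can be omitted from Theorem B, even when both algebras are simple.

\begin{example}\label{ex:anti}
In characteristic not two, let $B$ be the anticommutative algebra with basis $x,h,y$ and products
$$hx=2x+h,\qquad hy=-2y,\qquad xy=h.$$
We have $B^2=B$, and no anticommutative algebra of dimension one or two has this property, so $B$ is simple. It is not a Lie algebra, since $(hx)y+(xy)h+(yh)x=-2y$. In the basis $x'=tx$, $h$, $y'=t^{-1}y$ the first product becomes $hx'=2x'+th$ and the others keep their form. Setting $t=0$ gives $\mathfrak{sl}_2$. So $\mathfrak{sl}_2$ satisfies the identities of $B$, but it is not even a quotient of a subalgebra of $B$.
\end{example}

\begin{example}
In any characteristic, let $B$ be $M_2(F)$ with the automorphism given by conjugation by $1+e_{12}$. The matrices $1+te_{12}$, $t\ne0$, are all similar. Hence $M_2(F)$ with the trivial automorphism satisfies the identities of $B$, and it does not embed in $B$. So Theorem A(1) does not carry over from gradings to arbitrary group actions.
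\end{example}

\begin{example}
In characteristic $p\ge5$ the simple Lie algebra $\mathfrak{psl}_p$ is a quotient of a subalgebra of the simple Lie algebra $\mathfrak{sl}_{p+1}$. If it embedded in $\mathfrak{sl}_{p+1}$, then $\mathfrak{sl}_p$ would have a nontrivial irreducible module $V$ of dimension at most $p+1$ on which the identity matrix acts as zero.

A nilpotent matrix $z$ of rank one spans the center of a Heisenberg subalgebra of dimension $2(p-2)+1$. If the $p$-character of $V$ were nonzero on $z$, this would force $\dim V\ge p^{p-2}$. Such matrices span $\mathfrak{sl}_p$, so $V$ is restricted, and it comes from an irreducible $\SL_p$-module with a nonzero restricted highest weight. The Weyl orbit of this weight has at most $p+1<\binom p2$ elements. So the weight is $a$ times the first or the last fundamental weight, with $0<a<p$. The identity matrix then acts as $\pm a\neq0$, a contradiction. Thus the restriction on the characteristic in Corollary \ref{cor:Lie}(1) cannot be dropped.
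\end{example}

\end{document}
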